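\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\Is{I_{\eta,\Lambda,\sigma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\rk}{rk}

\title[Standard Whittaker modules in higher rank]
{Composition series of standard Whittaker $(\lie{g},K)$-modules
of unitary and quasi-split groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

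\begin{document}

\begin{abstract}
The composition factors of the standard Whittaker $(\lie{g},K)$-modules
are known for generic infinitesimal characters, for $U(p,1)$ and
$Spin(r,1)$, and for split groups. We determine them, with
multiplicities, for every quasi-split group and every infinitesimal
character. We also extend Taniguchi's diagram for $U(p,1)$ to all groups
$U(p,q)$, $p>q$. For an arbitrary group and a regular infinitesimal
character, we decide which irreducible modules occur.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Whittaker models describes the irreducible submodules of
the space of Whittaker functions on a real reductive group. Much less is
known about its other subquotients, which are the subject of this paper.

Let $G=KAN$ be a real reductive linear Lie group in the sense of
\cite{V2}. Fix a non-degenerate unitary character $\eta$ of $N$, and an
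irreducible representation $\sigma$ of the stabilizer $M^{\eta}$ of
$\eta$ in $M=Z_K(A)$. The \emph{standard Whittaker
$(\lie{g},K)$-module} $\Is$ of Taniguchi \cite{T1} consists of the
$K$-finite functions in $C^{\infty}(G/M^{\eta}N;\sigma\otimes\eta)$ which
have moderate growth and infinitesimal character $\Lambda$.

In \cite{T1} this module is decomposed for generic $\Lambda$. The main
theorem there gives its composition series, a diagram with at most nine
vertices, for $G=U(p,1)$ and regular integral $\Lambda$. The group
$Spin(r,1)$ is treated in \cite{T2}. In higher rank, the best result we
know of is the recent paper \cite{T3}. Building on Matumoto \cite{M0}, it
determines the global character when $G$ is split, and it proves a
duality theorem in that case.

Our first result extends the main theorem of \cite{T1} to arbitrary real
rank. Let $G=U(p,q)$ and $n=p+q$. In \S\ref{sec:Upq} we attach an
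irreducible module $L_h$ to each sequence of integers
$0\le h_1<\dots<h_{2q}\le n$. Every $\sigma$ with $\Is\neq0$ determines
such a sequence, which we call its type.

\begin{theorem}[Proposition~\ref{prop:socle} and Theorem~\ref{thm:cube}]
\label{thm:A}
Let $G=U(p,q)$, $p>q\ge1$, let $\Lambda$ be regular integral, and let
$\sigma$ be of type $g$. Then the socle of $\Is$ is $L_g$. The
multiplicity of $L_h$ in $\Is$ is one if $|h_i-g_i|\le1$ for all $i$, and
zero otherwise. The smallest submodule having the factor $L_h$ has the
factor $L_{h'}$ if and only if $h'_i\in\{g_i,h_i\}$ for all $i$.
\end{theorem}

For $q=1$ every irreducible module is an $L_h$, and this is exactly the
diagram of \cite{T1}. For general $q$ the diagram has up to $3^{2q}$
vertices, and there are further factors. The next theorem lists them. Let
$\cP_\Lambda$ be the set of parameters $\gamma=(\delta,\nu)$ of principal
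series $X_\gamma=X(\delta,\nu)$ with infinitesimal character $\Lambda$,
modulo the little Weyl group $W_A$. Put
$m_\gamma(\sigma)=\dim\Hom_{M^\eta}(\delta,\sigma)$.

\begin{theorem}[\S\ref{sec:general}]\label{thm:B}
For every $G$, every regular $\Lambda$ and every irreducible $L$,
\[
\max_{\gamma\in\cP_\Lambda}m_\gamma(\sigma)[X_\gamma:L]
\le[\Is:L]\le\sum_{\gamma\in\cP_\Lambda}m_\gamma(\sigma)[X_\gamma:L].
\]
\end{theorem}

For quasi-split groups we obtain all the multiplicities exactly. Let
$\theta$ be the Cartan involution, $\lie{h}=\lie{t}+\lie{a}$ a maximally
split Cartan subalgebra, and $W$ its Weyl group. Choose a positive system
for which $\mathrm{Re}\,\Lambda$ is dominant, and let $\Phi^+_\Lambda$ be
the set of positive roots which are integral on $\Lambda$.

\begin{theorem}[\S\ref{sec:qs}]\label{thm:C}
Suppose that $G$ is quasi-split and has no simple factor of type
$\lie{su}(q+1,q)$. Then, for every $\Lambda$, we have in the Grothendieck
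group
\[
[\Is]=\frac{1}{|W_A|}\sum_{(w,\delta)}[X(\delta,w\Lambda|_{\lie{a}})].
\]
The sum is over $w\in W$ and $\delta\in\widehat M$ such that
$d\delta=w\Lambda|_{\lie{t}}$, $\delta|_{M^\eta}=\sigma$, and
$w\Phi^+_\Lambda$ is stable under $-\theta$.
\end{theorem}

For a split group the last condition is vacuous, and we recover the
formula of \cite{T3}. For $U(q,q)$ and regular integral $\Lambda$, it
keeps only one of the $(2q-1)!!$ principal series.

The excluded groups behave differently. In the next statement, $\Delta_c$
is the standard module attached to a clan $c$, the clan $o_m$ consists of
$m$ nested arcs, and $\langle c\rangle^k$ is $c$ enclosed in $k$ nested
arcs.

\begin{theorem}[Theorem~\ref{thm:odd}]\label{thm:D}
Let $G=U(q+1,q)$, let $\Lambda$ be regular integral, and suppose
$\Is\ne0$. Then
\[
[\Is]=[\Delta_{\langle+\rangle^q}]+\sum_{k=0}^{q-1}
\Bigl([\Delta_{\langle++\,o_{q-1-k}\,-\rangle^k}]
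+[\Delta_{\langle-\,o_{q-1-k}\,++\rangle^k}]\Bigr).
\]
\end{theorem}

The other infinitesimal characters of $U(q+1,q)$ are reduced to this case
in \S\ref{sub:nonint}. Thus the multiplicities are expressed by
Kazhdan--Lusztig--Vogan polynomials for all quasi-split groups.

We start from the injectivity of $\Is$, which is pointed out in \cite{T3}
and attributed there to Oda and Abe. It turns a multiplicity into the
minimal number of generators of a module over the center of
$U(\lie{g})$. We study these modules by Soergel's method \cite{So}, which
was developed for quasi-split real groups in \cite{BV} and \cite{IY}.
Those papers concern generalized infinitesimal characters. Our task is
the passage to a fixed one.

In \S\ref{sec:general} we treat a general group, and in \S\ref{sec:qs}
the quasi-split groups. The facts we need about $U(p,q)$ are collected in
\S\ref{sec:Upq}. Theorem~\ref{thm:A} is proved in \S\ref{sec:cube} and
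Theorem~\ref{thm:D} in \S\ref{sec:odd}. In \S\ref{sec:end} we say what
remains open.

We use the following notation. German letters denote complexified Lie
algebras, and $\lie{g}=\lie{k}+\lie{s}$ is the Cartan decomposition.
Parabolic induction is normalized. The category of Harish-Chandra modules
with infinitesimal character $\Lambda$ is $\cC_\Lambda$, and $E(L)$ is
the injective envelope of $L$ in it. An irreducible module is called
\emph{large} if its Gelfand--Kirillov dimension is $\dim N$. For a finite
module $H$ over a local ring, $\gen H$ is its minimal number of
generators.

\section{The general case}\label{sec:general}

The analytic input of this paper is the following theorem. See
\cite[\S2]{T3} and \cite[\S\S2, 4]{T1}.

\begin{theorem}[Casselman, Wallach \cite{W}, Matumoto \cite{M1}]
\label{thm:Wh}
Put $w_\sigma(L)=\dim\Hom_{\lie{g},K}(L,\Is)$ for irreducible $L$.
\begin{enumerate}
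\item $\Is$ is injective in $\cC_\Lambda$, so that
$\Is\simeq\bigoplus_LE(L)^{\oplus w_\sigma(L)}$.
\item $\sum_Lw_\sigma(L)[X_\gamma:L]=m_\gamma(\sigma)$ for
$\gamma\in\cP_\Lambda$.
\item If $w_\sigma(L)\neq0$, then $L$ is large.
\end{enumerate}
\end{theorem}

Let $R$ be the completion of $Z(\lie{g})$ at $\Lambda$, with maximal
ideal $\lie{r}$. We work with finitely generated
$(R\otimes_{Z(\lie{g})}U(\lie{g}),K)$-modules. Choose a finite
dimensional $K$-module $\tau$ which shares a $K$-type with each
irreducible $L\in\cC_\Lambda$, and put
$P_\tau=U(\lie{g})\otimes_{U(\lie{k})}\tau$. The module
$R\otimes_{Z(\lie{g})}P_\tau$ is projective, and its endomorphism ring is
finite over $R$. Its indecomposable summands are therefore the projective
covers $P_L$ of the modules $L$. Put $\bar P_L=P_L/\lie{r}P_L$ and
$H(L',L)=\Hom(P_{L'},P_L)$. For a projective $P$ we have
\begin{equation}\label{eq:gen}
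\dim\Hom(P,E(L'))=[P/\lie{r}P:L']=\gen\Hom(P_{L'},P).
\end{equation}
In particular, $[E(L'):L]=\gen H(L',L)$.

From now on $\Lambda$ is regular unless we say otherwise. We identify $R$
with the ring of formal functions on $\lie{h}^*$ at $\Lambda$, and take
$\Lambda$ as the origin. If $\delta\otimes e^\nu$ has the
$\lie{m}$-dominant infinitesimal character $w\Lambda$, put
\[
\vartheta_\gamma=-w^{-1}\theta w,\qquad
\lie{a}_\gamma=w^{-1}\lie{a}^*\subset\lie{h}^*.
\]
These depend only on $\gamma\in\cP_\Lambda$. Let
$\lie{p}_\gamma\subset R$ be the ideal of $\lie{a}_\gamma$.

\begin{lemma}\label{lem:CM}
The $R$-module $H(L',L)$ is zero or Cohen--Macaulay of dimension
$l=\dim\lie{a}$. It has an embedding
\[
H(L',L)\hookrightarrow\bigoplus_{\gamma\in\cP_\Lambda}
(R/\lie{p}_\gamma)^{\oplus[X_\gamma:L'][X_\gamma:L]}
\]
whose cokernel has dimension less than $l$.
\end{lemma}

\begin{proof}
Choose $z_1,\dots,z_l\in Z(\lie{g})$ whose symbols restrict to a
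homogeneous system of parameters of $S(\lie{a})^{W_A}$. Let $d$ be the
rank of $S(\lie{a})^{W_A}$ over these parameters, and put
$Z_0=\C[z_1,\dots,z_l]$. The algebra $\End P_\tau$ has associated graded
module $(S(\lie{s})\otimes\End\tau)^K$. By \cite{KR} it is free over
$Z_0$, of rank $d\dim\End_M\tau$.

This algebra acts on $\Hom_K(\tau,X(\delta,\nu))=\Hom_M(\tau,\delta)$,
polynomially in $\nu$. Take a point of $\operatorname{Spec}Z_0$ outside a
suitable countable union of hypersurfaces. For each $\delta\subset\tau$
there are $d|W_A|$ values of $\nu$ above it. The corresponding principal
series are irreducible, and their equivalence classes are free
$W_A$-orbits. So the fiber of $\End P_\tau$ maps onto a product of matrix
algebras, one for each orbit. This product has dimension
$d\dim\End_M\tau$, hence the map is bijective.

Since $\Lambda$ is regular, $W_A$ acts freely on the pairs $(\delta,\nu)$
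with infinitesimal character $\Lambda$. Choose one pair in each orbit.
The action near these pairs gives a map
\[
R\otimes_{Z(\lie{g})}\End P_\tau\longrightarrow
\prod_{\gamma\in\cP_\Lambda}
\End(\Hom_M(\tau,\delta))\otimes R/\lie{p}_\gamma
\]
of free modules over the completion of $Z_0$. It is the completion of a
map of holomorphic vector bundles which, by the above, is bijective at
very general points. So it is injective with torsion cokernel. The
idempotent of $P_L$ has rank $\dim\Hom(P_L,X_\gamma)=[X_\gamma:L]$ in the
factor $\gamma$. Multiplying by the idempotents of $P_{L'}$ and $P_L$
gives the lemma.
\end{proof}

Let $\rk_\gamma H$ be the dimension of the fiber of $H$ at
$\lie{p}_\gamma$. The lemma gives
\begin{equation}\label{eq:rank}
\rk_\gamma H(L',L)=\sum_{\gamma':\ \lie{a}_{\gamma'}=\lie{a}_\gamma}
[X_{\gamma'}:L'][X_{\gamma'}:L].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
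Let $H=H(L',L)$. Clearly $\rk_\gamma H\le\gen H$. Since $H$ is
Cohen--Macaulay, its quotient by $l$ general linear forms has length
equal to its multiplicity $\sum_\gamma[X_\gamma:L'][X_\gamma:L]$. This
bounds $\gen H$ from above. Multiply both bounds by $w_\sigma(L')$, sum
over $L'$, and apply Theorem~\ref{thm:Wh}.
\end{proof}

If all $X_\gamma$ are irreducible, both bounds equal the multiplicity in
the socle. This is the decomposition of \cite{T1} for regular generic
$\Lambda$.

\section{The quasi-split case}\label{sec:qs}

\subsection{Translation functors}
Assume that $G$ is the group of real points of a connected reductive
group whose derived group is simply connected. Let $T$ be a translation
functor from $\Lambda$ to a dominant weight with stabilizer $W'$, and
$T^*$ its two-sided adjoint. For a simple reflection $s$ of the integral
Weyl group $W_\Lambda$, let $T_s$ be such a functor with $W'=\{1,s\}$,
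and put $\Theta_s=T_s^*T_s$. We call $V$ \emph{$s$-finite} if $T_sV=0$.
The kernel of $V\to\Theta_sV$ is the largest $s$-finite submodule of $V$.
If $\Theta$ is a product of functors $\Theta_s$, we write $\Theta^*$ for
its adjoint, the product in reverse order.

The functor $T$ gives a bijection from the irreducible modules which are
$s$-finite for no $s\in W'$ to the irreducible modules of the target, and
it kills the others \cite[Chapter 7]{V2}. So $P_{L'}=T^*P_{TL'}$ if
$TL'\ne0$. Moreover $TT^*\simeq R\otimes_{R^{W'}}(\,\cdot\,)$, where $R$
acts on the left side through the values of $T^*$ (\cite{BG}, \cite{So};
see also \cite{BeGi}). Put $B_sH=R\otimes_{R^s}H$. By adjunction and
\eqref{eq:gen},
\begin{align}
\Hom(P_{L'},\Theta_sV)&\simeq B_s\Hom(P_{L'},V)
&&\text{if }T_sL'\neq0,\label{eq:B}\\
[E(L'):L]&=[E(TL'):TL]&&\text{if }TL'\ne0,\ TL\neq0.\label{eq:wall}
\end{align}

The next notion is modeled on Enright's completions \cite{En}.

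\begin{definition}
A module is \emph{$s$-complete} if it is the kernel of a map
$T_s^*V_1\to T_s^*V_2$.
\end{definition}

Let $V$ be $s$-complete and $L$ be $s$-finite. By adjunction
$\Hom(L,T_s^*V_i)$ and $\Ext^1(L,T_s^*V_i)$ vanish, so
$\Hom(L,V)=\Ext^1(L,V)=0$. Consequently,
\begin{equation}\label{eq:complete}
\text{if $E\supset V$ has no $s$-finite submodule, then neither has
$E/V$.}
\end{equation}
If $T_sL'\ne0$, then $E(L')$ is $s$-complete. Indeed, it is the
submodule of $T_s^*E(T_sL')$ annihilated by $\lie{r}$, because this
submodule is injective in $\cC_\Lambda$ with socle $L'$.

In the rest of this section $G$ is quasi-split. Then $L$ is large if and
only if it is $s$-finite for no $s$, and a large module has a Whittaker
model of moderate growth for some $\eta$ (\cite{V1}, \cite{K2}). We call
$\lambda\in W\Lambda$ \emph{dominant} if it is positive on its integral
roots in $\lie{n}$, and we apply this word also to a pair $(\delta,\nu)$
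with differential $\lambda$. We identify the integral root systems of
$\lambda$ and $\Lambda$.

\begin{lemma}\label{lem:ind}
Let $Q\supset MAN$ be a parabolic subgroup with Levi factor $G_1$. Let
$V$ be a Harish-Chandra module of $G_1$ with dominant generalized
infinitesimal character $\lambda\in W\Lambda$. Let $s$ be the reflection
in a simple integral root $\alpha$.
\begin{enumerate}
\item If $\alpha$ is a root of $G_1$, then $T_s$ and $T_s^*$ commute with
$\Ind_Q^G$. In particular, induction preserves $s$-finiteness and
$s$-completeness.
\item Otherwise $\Ind_Q^GV$ embeds in $\Theta_s\Ind_Q^GV$, and so it has
no $s$-finite submodule.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda-\mu$ be the weight on the wall, and $F$ the finite
dimensional module of extreme weight $\mu$. Use
$\Ind(\,\cdot\,)\otimes F=\Ind(\,\cdot\otimes F|_Q)$, filter $F|_Q$ by
$G_1$-modules, and do the same for $F^*$. Only the weight $-\mu$ of $F^*$
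contributes to $T_s$, and only the weights $\mu$ and $s\mu$ of $F$
contribute to $T_s^*$ \cite[Chapter 7]{V2}. In case (1), $\mu$ and $s\mu$
are extreme weights of the same constituent for $G_1$. In case (2), the
translation for $G_1$ is an equivalence. Since $\mu-s\mu$ is a positive
multiple of a root in the nilradical of $Q$, the piece belonging to $\mu$
is a submodule, and this piece is $\Ind_Q^GV$.
\end{proof}

\begin{lemma}\label{lem:generate}
For a dominant pair $\gamma$ there is an irreducible module $L_\gamma$
which occurs once in $X_\gamma$ and does not occur in $X_{\gamma'}$ for
any other $\gamma'\in\cP_\Lambda$. Every $P_L$ is a direct summand of
some $\Theta_{s_1}\cdots\Theta_{s_k}P_{L_\gamma}$. If $L'$ is large, then
\begin{equation}\label{eq:BS}
\Hom(P_{L'},\Theta_{s_1}\cdots\Theta_{s_k}P_{L_\gamma})\simeq
B_{s_1}\cdots B_{s_k}(R/\lie{p}_\gamma)^{\oplus[X_\gamma:L']}.
\end{equation}
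\end{lemma}

\begin{proof}
Let $J(V)$ be the Jacquet module, the space of $\lie{a}$-finite vectors
in $\varprojlim V/\bar{\lie{n}}^kV$. The functor $J$ is exact and
faithful, and it commutes with translation. The $MA$-character of
$J(X(\delta,\nu))$ is the sum over $w\in W_A$ of the characters of the
Verma modules with highest weights $(w\delta,w\nu-\rho)$ \cite{HS}. An
irreducible highest weight module with dominant parameter $\gamma$ occurs
only in its own Verma module. Let $L_\gamma$ be the factor of $X_\gamma$
whose Jacquet module contains it. This proves the first assertion.

Now choose a factor of $J(L)$. Its projective cover in the category
$\mathcal{O}$ is a summand of the image of a dominant Verma module under
a product $\Theta$ of wall-crossing functors \cite{BG}. So $J(\Theta^*L)$
has a factor with dominant parameter. Hence some $L_\gamma$ occurs in
$\Theta^*L$, and $P_L$ is a summand of $\Theta P_{L_\gamma}$.

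By Lemma~\ref{lem:CM}, $H(L',L_\gamma)$ is a maximal Cohen--Macaulay
module of rank $[X_\gamma:L']$ over the regular ring $R/\lie{p}_\gamma$.
So it is free, and \eqref{eq:BS} follows from \eqref{eq:B}.
\end{proof}

\subsection{The number of generators}
The next proposition involves only a root system. This allows us to prove
it in a group of our choice.

\begin{proposition}\label{prop:free}
Let $\Psi\subset\lie{h}^*$ be a root system with simple reflections
$s_i$. Let $\vartheta$ be an orthogonal involution which preserves
$\Psi^+$, such that $\alpha+\vartheta\alpha\notin\Psi$ for all
$\alpha\in\Psi$. Let $\lie{p}\subset R$ be the ideal of its fixed space.
If $H$ is a direct summand of a finite sum of modules
$B_{s_1}\cdots B_{s_k}(R/\lie{p})$, then $\gen H$ equals the dimension
$\rk H$ of the fiber of $H$ at $\lie{p}$.
\end{proposition}

When $\vartheta$ exchanges two copies of a root system, which is the case
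of complex groups, this is known. It is the freeness of the zeroth
Hochschild homology of Soergel bimodules (\cite{Ra}, \cite{WW}).

\begin{proof}
Both numbers are additive and $\gen\ge\rk$, so we may assume
$H=B_{s_1}\cdots B_{s_k}(R/\lie{p})$. We may also assume that $\Psi$
spans $\lie{h}^*$. Let $G$ be the quasi-split real form of the simply
connected group of type $\Psi$ for which $-\theta=\vartheta$. Take
$\Lambda=2\rho$, $\gamma=(1,2\rho)$ and $X=X_\gamma$.

We claim that $X$ is $s$-complete for every simple $s=s_\alpha$. By the
hypothesis, the Levi subgroup $G_1$ with simple roots
$\alpha,\vartheta\alpha$ has derived group $SL(2,\R)$ or $SL(2,\C)$. By
Lemma~\ref{lem:ind} it suffices to treat the spherical principal series
$X_1$ of $G_1$. For $SL(2,\R)$ it is irreducible, because
$\langle2\rho,\alpha^\vee\rangle$ is even. For $SL(2,\C)$ its finite
dimensional factor is a quotient and not a submodule. In both cases $X_1$
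embeds in $\Theta_sX_1$. The quotient $X_2$ is an irreducible principal
series, and it embeds in $\Theta_sX_2$. So $X_1$ is the kernel of
$\Theta_sX_1\to\Theta_sX_2$, as claimed.

Let $T$ be the translation to $0$. Then $TX=X(1,0)$, which is irreducible
\cite{K1}. So $X$ has exactly one large factor $L_0$. By the claim, $L_0$
is its socle, and $X\subset E(L_0)$. For a quasi-split group the
restriction $S(\lie{h})^W\to S(\lie{a})^{W_A}$ is onto \cite{He}. Hence,
by \cite{KR}, the $K$-spectrum of the projective object
$U(\lie{g})/(U(\lie{g})\lie{k}+U(\lie{g})\ker\chi_0)$ of $\cC_0$ is
contained in $\Ind_M^K1$. This object maps onto $X(1,0)$, so the two are
equal. Being its own contragredient, $X(1,0)$ is also injective. By
\eqref{eq:wall}, $E(L_0)/X$ has no large factor. By \eqref{eq:complete},
all its irreducible submodules are large. Therefore $E(L_0)=X$.

Write $\Theta_{s_1}\cdots\Theta_{s_k}P_{L_\gamma}=\bigoplus
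P_L^{\oplus n_L}$. By \eqref{eq:BS}, \eqref{eq:gen} and \eqref{eq:rank},
we get $\gen H=\sum n_L[X:L]\le\rk H$.
\end{proof}

Call $\gamma\in\cP_\Lambda$ \emph{maximal} if $\vartheta_\gamma$
preserves $\Phi_\Lambda^+$. A dominant pair is maximal. Indeed, $-\theta$
preserves the roots of $\lie{n}$, and it preserves the integral roots
because $\alpha^\vee+\theta\alpha^\vee$ is a cocharacter of $M$.

\begin{theorem}\label{thm:qs}
Suppose that $G$ has no factor of type $\lie{su}(q+1,q)$, that $\Lambda$
is regular, and that $L'$ is large. Then
\[
[E(L')]=\sum_{\gamma\ \mathrm{maximal}}[X_\gamma:L']\,[X_\gamma].
\]
\end{theorem}

\begin{proof}
The restricted root system is reduced, so $\alpha-\theta\alpha$ is never
a root. Fix $L$ and put $H=H(L',L)$. By Lemma~\ref{lem:generate}, $H$ is
a summand of a module \eqref{eq:BS} for some dominant $\gamma_0$.
Proposition~\ref{prop:free} gives $[E(L'):L]=\rk_{\gamma_0}H$. By
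\eqref{eq:rank}, this is the sum of $[X_\gamma:L'][X_\gamma:L]$ over the
$\gamma$ with $\vartheta_\gamma=\vartheta_{\gamma_0}$. All these $\gamma$
are maximal.

Conversely, let $\gamma$ be maximal with
$[X_\gamma:L'][X_\gamma:L]\ne0$. Then $\lie{a}_\gamma$ lies in the
support of $H$, so $\lie{a}_\gamma=w\lie{a}_{\gamma_0}$ for some
$w\in W_\Lambda$. The element
$\vartheta_\gamma\vartheta_{\gamma_0}
=w(\vartheta_{\gamma_0}w^{-1}\vartheta_{\gamma_0})$ belongs to
$W_\Lambda$ and preserves $\Phi^+_\Lambda$. Hence
$\vartheta_\gamma=\vartheta_{\gamma_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Here $M^\eta$ is central, so it suffices to prove the formula after
summing over $\sigma$. Put $I_{\eta,\Lambda}=\bigoplus_\sigma\Is$. Both
sides are then induced from the identity component $G^0$. This is a
quotient, by a finite central subgroup, of the product of a connected
abelian group and the real points of a simply connected group. Both sides
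for $G^0$ are obtained by taking invariants of that subgroup. So we may
assume that $G$ is as in this section.

For regular $\Lambda$, combine Theorems~\ref{thm:qs} and \ref{thm:Wh}.
For general $\Lambda$, add to $\Lambda$ the sum of the chosen positive
roots to get a regular $\Lambda'$. The translation from $\Lambda'$ to
$\Lambda$ sends $I_{\eta,\Lambda'}$ to $I_{\eta,\Lambda}$
\cite[\S3]{T3}, and it sends each principal series in the sum for
$\Lambda'$ to the corresponding one for $\Lambda$.
\end{proof}

\section{The group $U(p,q)$ and its irreducible modules}\label{sec:Upq}

\subsection{Clans}
Let $G=U(p,q)$, $n=p+q$, and let
$\Lambda_1>\dots>\Lambda_n$ belong to $\Z+(n-1)/2$. We identify
$\cC_\Lambda$ with $\cC_\rho$ by translation, and hence with the category
of $K_\C$-equivariant $\mathcal D$-modules on the flag variety. It has a
duality which fixes every irreducible module. Write
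$R=\C[[x_1,\dots,x_n]]$, $s_j=(j,j+1)$, $\Theta_j=\Theta_{s_j}$ and
$B_j=B_{s_j}$.

A \emph{clan} $c$ is an involution $u$ of $[1,n]$ with a sign on each
fixed point, the signs having sum $p-q$. Its transpositions are called
\emph{arcs}. Clans parametrize the $K_\C$-orbits, the standard modules
$\Delta_c$, and their irreducible quotients $L_c$. The principal series
correspond to the clans $\gamma$ with $\min(p,q)$ arcs. The space
$\lie{a}_\gamma$ is defined by $x_i+x_{u(i)}=0$ for all $i$.

We call $j$ an \emph{ascent} of $c$ in the following two cases.
\begin{itemize}
\item The points $j,j+1$ are fixed and have opposite signs. Then $s_j*c$
is obtained by joining them.
\item They are not both fixed, and $u(j)<u(j+1)$. Then $s_j*c$ is
obtained by interchanging them.
\end{itemize}
The following facts are standard (\cite{V4}, \cite{Y}).
\begin{enumerate}
\item[(C1)] $L_c$ is $s_j$-finite if and only if $j$ is not an ascent. If
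$j$ is an ascent, then $L_{s_j*c}$ occurs in $\Theta_jL_c$, so $P_{L_c}$
is a summand of $\Theta_jP_{L_{s_j*c}}$.
\item[(C2)] Let $\epsilon,\epsilon'$ be strings of signs. The orbits with
clans $\epsilon c\epsilon'$ form a closed subvariety, which is a
$K_\C$-homogeneous bundle whose fiber is the flag variety of a smaller
unitary group. Kashiwara's theorem gives an equivalence
$\cR_{\epsilon,\epsilon'}$ from the category $\cC_\rho$ of that group onto
the category of modules all of whose factors have the form
$L_{\epsilon c\epsilon'}$. It sends $L_c$ and $\Delta_c$ to
$L_{\epsilon c\epsilon'}$ and $\Delta_{\epsilon c\epsilon'}$.
\end{enumerate}
The functor $\cR_{\epsilon,\epsilon'}$ is cohomological induction. Note
that $\cR_{\epsilon,\epsilon'}E(L_c)$ is the largest submodule of
$E(L_{\epsilon c\epsilon'})$ lying in its image.

\subsection{The modules $L_h$}
Let $p\ge q$. By a \emph{sequence} we mean a sequence of integers
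$0\le h_1<\dots<h_{2q}\le n$. It is \emph{interior} if it avoids $0$ and
$n$. For each $i$, join the points $h_{2i-1}+1$ and $h_{2i}$ by an arc,
or put a minus sign there if they coincide. Put a plus sign on all other
points. Let $L_h$ be the irreducible module of this clan and $P_h$ its
projective cover. The ascents of the clan are the entries of $h$ in
$[1,n-1]$. For $q=1$, the module $\overline\pi_{i,j}$ of \cite{T1} is
$L_{(i,\,p+2-j)}$.

For $\gamma\in\cP_\Lambda$, let $a(\gamma)=(a_1<\dots<a_{2q})$ be the end
points of its arcs. Write $a\sim h$ if $a_i\in\{h_i,h_i+1\}$ for all $i$.

\begin{lemma}\label{lem:cell}
\begin{enumerate}
\item If $p>q$, the large irreducible modules are the $L_g$ with $g$
interior.
\item If $h$ is interior and $j\notin h$, then
$\Theta_jP_h=\bigoplus P_{h'}$, where $h'$ runs over the sequences
obtained from $h$ by replacing an entry $j-1$ or $j+1$ by $j$.
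\item $[X_\gamma:L_h]$ is one if $a(\gamma)\sim h$, and zero otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The annihilator and the associated variety give a bijection from the
irreducible modules to the pairs consisting of a standard tableau and a
signed tableau of signature $(p,q)$ of the same shape (\cite{BaV}; see
also \cite{Tr}). The large modules have the shape $(2q+1,1^{p-q-1})$,
which carries one signed tableau. So their number is $\binom{n-1}{2q}$,
the number of interior sequences.

It remains to see that $L_g$ is large. It is the module
$A_{\lie{q}}$ for a $\theta$-stable parabolic subalgebra
$\lie{q}=\lie{l}+\lie{u}$ whose blocks are the intervals
$[g_{2i-1}+1,g_{2i}]$ and the remaining points. Its associated variety is
$K_\C(\lie{u}\cap\lie{s})$. Each of the $q$ intervals carries a negative
vector, and there are positive blocks before, between and after them. So
$\lie{u}\cap\lie{s}$ contains a Jordan block of size $2q+1$.

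(2) We use the following properties of wall-crossing (\cite{V3},
\cite[Chapter 8]{V2}). If $L$ is not $s_j$-finite, then
$[\Theta_jL]-2[L]$ is a sum of $s_j$-finite modules $L'$. Suppose that
$L$ is $s_k$-finite. If $|j-k|>1$, then so is every $L'$. If $|j-k|=1$,
exactly one $L'$ is not $s_k$-finite. It occurs once, it has the same
Gelfand--Kirillov dimension as $L$, and $L$ occurs in $\Theta_kL'$.

Let $L=L_g$ and $L'=L_{g'}$ be large. Then $j\in g\setminus g'$, and
every element of $g'\setminus g$ is adjacent to every element of
$g\setminus g'$. These two sets have the same size, so each has one
element. Hence, modulo modules which are not large, for $j\in g$ we have
\begin{equation}\label{eq:graph}
[\Theta_jL_g]\equiv2[L_g]+\sum[L_{g'}],
\end{equation}
where $g'$ runs over the interior sequences obtained by replacing $j$ by
$j\pm1$. The multiplicity of $P_L$ in $\Theta_jP_h$ is
$[\Theta_jL:L_h]$, which vanishes unless $L$ is large. This gives (2).

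(3) By (C2) we may add a plus sign at each end. So assume that $p>q$ and
that $h$ is interior. Take a vector space with basis
$\varpi_1,\dots,\varpi_{n-1}$, and put $\varpi_0=\varpi_n=0$. Identify
$[L_g]$ with $\varpi_{g_1}\wedge\dots\wedge\varpi_{g_{2q}}$, ignoring
modules which are not large. By \eqref{eq:graph}, $\Theta_j-1$ acts as
$-\wedge^{2q}t_j$, where
$t_j\varpi_j=-\varpi_{j-1}-\varpi_j-\varpi_{j+1}$ and $t_j$ fixes the
other $\varpi_k$. Put $e_k=\varpi_{k-1}+\varpi_k$ and
\[
\xi_a=e_{a_1}\wedge\dots\wedge e_{a_{2q}}=\sum_{g:\ a\sim g}[L_g].
\]
The map $t_j$ exchanges $e_j$ with $-e_{j+1}$ and fixes the other $e_k$.
So $(\Theta_j-1)\xi_a=\xi_{s_ja}$ whenever $a$ meets $\{j,j+1\}$. Under
the same condition on $a(\gamma)$, coherent continuation gives
$(\Theta_j-1)[X_\gamma]=[X_{s_j\gamma s_j}]$. It therefore suffices to
prove $[X_\gamma]\equiv\xi_{a(\gamma)}$ for one $\gamma$.

Take $X(1,\rho)$, for which $a=[1,q]\cup[p+1,n]$. It is $s_j$-finite for
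$q<j<p$, so its only possible large factor is $L_g$ with
$g=[1,q]\cup[p,n-1]$. Here $\xi_a=[L_g]$. The multiplicity is one by
Theorem~\ref{thm:Wh}, applied to the trivial $\sigma$.
\end{proof}

\section{Composition factors for $U(p,q)$}\label{sec:cube}

\subsection{The socle}
Let $r=p-q>0$. Then $M^\eta$ is the product of $U(r-1)$ and the center
$U(1)$ of $G$. We say that $\sigma$ is \emph{of type $g$}, for an
interior sequence $g$, if the following two conditions hold.
\begin{itemize}
\item The center acts with weight $\sum\Lambda_j$.
\item The infinitesimal character of $\sigma|_{U(r-1)}$ has one
coordinate in each of the $r-1$ intervals $(\Lambda_{j+1},\Lambda_j)$,
$j\in[1,n-1]\setminus g$.
\end{itemize}

\begin{proposition}\label{prop:socle}
If $\sigma$ is of type $g$, then $\Is\simeq E(L_g)$. If $\sigma$ has no
type, then $\Is=0$.
\end{proposition}

\begin{proof}
Let $k_1<\dots<k_r$ be the fixed points of $\gamma=(\delta,\nu)$. Then
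$\delta|_{U(r)}$ has infinitesimal character
$(\Lambda_{k_1},\dots,\Lambda_{k_r})$. By the branching rule,
$m_\gamma(\sigma)\le1$. Equality holds if and only if $\sigma$ has a type
$g$ whose complement $j_1<\dots<j_{r-1}$ satisfies
$k_i\le j_i<k_{i+1}$. Passing to complements, this condition is
$a(\gamma)\sim g$. The vectors $\xi_a$ span the exterior power, so these
values determine $w_\sigma$ through Theorem~\ref{thm:Wh}. Hence
$w_\sigma(L_g)$ is one if $\sigma$ is of type $g$, and zero otherwise.
\end{proof}

\subsection{The diagram}
Call $g$ and $h$ \emph{close} if $|g_i-h_i|\le1$ for all $i$. (The same
combinatorics appears in the algebras of Ozsv\'ath and Szab\'o
\cite{OS}.) The conditions $a\sim g$ and $a\sim h$ together say
\begin{equation}\label{eq:range}
\max(g_i,h_i)\le a_i\le\min(g_i,h_i)+1\qquad\text{for all }i.
\end{equation}
Put $H(g,h)=\Hom(P_g,P_h)$. By Lemmas~\ref{lem:CM} and \ref{lem:cell},
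$H(g,h)\ne0$ if and only if $g$ and $h$ are close. Moreover, $x_k$
annihilates $H(g,h)$ if $k$ occurs in no solution $a$ of
\eqref{eq:range}.

\begin{theorem}\label{thm:cube}
Let $g$ be interior and let $h$ be close to $g$.
\begin{enumerate}
\item $[E(L_g):L_h]=1$.
\item Let $E_h$ be the smallest submodule of $E(L_g)$ having the factor
$L_h$. Then $L_{h'}$ occurs in $E_h$ if and only if
$h'_i\in\{g_i,h_i\}$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:CM}, each factor of $E(L_g)$ or of $\bar P_g$ occurs in
some $X_\gamma$ with $a(\gamma)\sim g$. By (C2),
\begin{equation}\label{eq:window}
\text{its clan has only plus signs outside }[g_1,g_{2q}+1].
\end{equation}
So $E(L_g)$ does not change when we enlarge $p$ by adding plus signs at
both ends. We add so many that all sequences met below are interior.

(1) Put $e(g,h)=[E(L_g):L_h]=\gen H(g,h)$. By duality and
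\eqref{eq:gen}, $e(g,h)=e(h,g)$. Note that $\gen B_jH$ is the number of
generators of $H$ over $R^{s_j}$. Therefore
\begin{equation}\label{eq:genB}
\gen B_jH\le2\gen H,\qquad
\gen B_jH=\gen H\ \text{ if }x_jH=0\text{ or }x_{j+1}H=0.
\end{equation}
We prove $e(g,h)=1$ for all close pairs, by induction on the number $d$
of indices $i$ with $g_i=h_i$.

\emph{A particular pair.} Let $g=(t,\dots,t+2q-1)$ and $h=g+1$. By
\eqref{eq:window}, the factors of the image of any map
$\bar P_h\to E(L_g)$ have only plus signs outside $[t+1,t+2q]$. So
$e(g,h)$ can be computed in $U(q,q)$, where $L_g$ and $L_h$ become the
two large discrete series. That group has one maximal $\gamma$, namely
$o_q$. Theorem~\ref{thm:qs} and Lemma~\ref{lem:cell}(3) give $e(g,h)=1$.

\emph{The case $d=0$.} We describe two moves which preserve $e(g,h)$.

First suppose $(g_i,h_i)=(j-1,j)$, and that all later entries are at
least $j+2$. Define $g',h'$ by increasing both $i$-th entries by one.
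Lemma~\ref{lem:cell}(2) gives $\Theta_jP_g=P_{g'}$. It also shows that
$\Theta_jP_{h'}$ is the sum of $P_h$ and at most one more summand, whose
sequence has $i$-th entry $j+1$ and so is not close to $g$. By
adjunction, $H(g,h)\simeq H(g',h')$ over $R^{s_j}$. These modules are
annihilated by $x_{j+1}$ and $x_j$ respectively. Hence
$e(g,h)=e(g',h')$. By symmetry the same move applies when
$(g_i,h_i)=(j,j-1)$.

Next suppose that $g_i=j$, and that the entries of $g$ and $h$ with other
indices are at distance at least three from $j$. Let $h^\pm$ and
$h^\circ$ be $h$ with $i$-th entry $j\pm1$ and $j$. By \eqref{eq:B},
$B_jH(g,h^\pm)\simeq H(g,h^\circ)$. By \eqref{eq:genB},
$e(g,h^+)=e(g,h^-)$.

Applying the first move to $i=2q,2q-1,\dots,1$ in turn, we can carry the
entries of any pair with $d=0$ to any prescribed widely spaced positions
far to the right. There the second move makes $h=g+1$. So every pair with
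$d=0$ is connected to the particular pair, and $e(g,h)=1$.

\emph{The case $d>0$.} Let $i$ be the largest index with $g_i=h_i$, and
call this entry $j$. Then $j+1$ does not belong to both sequences, and by
symmetry we may assume $j+1\notin h$. Define $h^0$ by replacing $h_i$ by
$j+1$. By induction $H(g,h^0)$ is cyclic. By \eqref{eq:B},
\[
B_jH(g,h^0)\simeq H(g,h)\oplus H(g,h^1).
\]
Here $h^1$ is $h^0$ with $j-1$ replaced by $j$, and the last term is
absent if $j-1\notin h^0$. If $g_{i-1}=h_{i-1}=j-1$, both summands are
non-zero, and their sum needs at most two generators. Otherwise
\eqref{eq:range} shows that $x_j$ annihilates $H(g,h^0)$, so the sum is
cyclic. In both cases $e(g,h)=1$.

(2) Suppose that $L_{h'}$ occurs in $E_h$. By duality, $L_h$ occurs in
the image of the non-zero map $P_{h'}\to\bar P_g$. So a generator of the
cyclic module $H(h,g)$ factors through $P_{h'}$, and the support of
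$H(h,g)$ lies in that of $H(h',g)$. This means that every solution $a$ of
\eqref{eq:range} satisfies $a\sim h'$. The two extreme solutions give
$\min(g_i,h_i)\le h'_i\le\max(g_i,h_i)$.

Conversely, let $h'_i\in\{g_i,h_i\}$ for all $i$. We can pass from $h$ to
$h'$ through sequences, changing one entry at a time: raise entries
starting from the right, then lower entries starting from the left. So
assume that $h'$ is obtained by replacing one entry $h_i$ by $j=g_i$. The
socle $L_g$ of $E_h$ is not $s_j$-finite, so $E_h\subset\Theta_jE_h$.
Hence $\Hom(\Theta_jP_h,E_h)\neq0$. The module $\Theta_jP_h$ is the sum
of $P_{h'}$ and at most one more summand $P_{h''}$. For the latter,
$h''_k=j\notin\{g_k,h_k\}$ for some $k\ne i$, so $L_{h''}$ does not occur
in $E_h$. Therefore $L_{h'}$ does.
\end{proof}

\section{Determination of the composition series for $U(q+1,q)$}
\label{sec:odd}

\subsection{The integral case}
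Let $G=U(q+1,q)$, $n=2q+1$ and $\Lambda=\rho$. The only interior sequence
is $g=(1,\dots,2q)$, and the standard Whittaker module is $I_q=E(L_g)$.
We put $I_0=\C$. For a module $V$ of $U(q,q-1)$, let $\Ind V$ be induced
from the parabolic subgroup with Levi factor
$\C^\times\times U(q,q-1)$. The character of $\C^\times$ is chosen so
that $\Ind\C$ has the trivial module as a quotient. Then
$[\Ind\Delta_c]=[\Delta_{\langle c\rangle}]$. Let $D_-$ and $D_+$ be the
discrete series of $U(q-1,q-1)$ with clans $(-+)^{q-1}$ and $(+-)^{q-1}$.
By Theorem~\ref{thm:qs} and Lemma~\ref{lem:cell}(3),
\begin{equation}\label{eq:ED}
[E(D_\pm)]=[\Delta_{o_{q-1}}].
\end{equation}
So Theorem~\ref{thm:D} follows by induction from the next theorem.

\begin{theorem}\label{thm:odd}
For $q\ge1$ there is an exact sequence
\[
0\to\Ind I_{q-1}\to I_q\to
\cR_{++,-}E(D_-)\oplus\cR_{-,++}E(D_+)\to0.
\]
\end{theorem}

Put $V=\Ind I_{q-1}$. Call $j$ \emph{inner} if $1<j<n-1$. The proof is
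divided into three lemmas and a final step.

\begin{lemma}\label{lem:sub}
$V$ is $s_j$-complete for inner $j$, and $V$ embeds in $I_q$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ind} gives the first assertion, and shows that $V$ has no
$s_j$-finite submodule for any $j$. So its socle consists of large
modules. The module $I_{q-1}$ has exactly one large factor, by
Theorem~\ref{thm:cube}. The other factors induce to modules which are
$s_j$-finite for some $j$, and the large one induces to a subquotient of
a principal series. So $[V:L_g]=1$, and the socle of $V$ is $L_g$.
\end{proof}

Put $C=I_q/V$. The next argument is an analogue of the Markov move for
Soergel bimodules (\cite{Kh}, \cite{Ra}).

\begin{lemma}\label{lem:Markov}
If $L_c$ occurs in $C$, then $1$ and $n$ are fixed points of $c$.
\end{lemma}

\begin{proof}
Suppose that $n$ is joined to $k$. The case where $1$ is not fixed is
symmetric. The indices $k-1,k-2,\dots,1$ are successively ascents, and
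lead to a clan in which $1$ is joined to $n$. Inner ascents then lead to
the clan $o=\langle+\rangle^q$ of the trivial module. By (C1), $P_{L_c}$
is a summand of $P=\Theta'\Theta_1\Theta''P_{\C}$, where $\Theta'$ and
$\Theta''$ are products of inner $\Theta_j$. (If $k=1$, omit $\Theta_1$
and $B_1$ throughout.) It suffices to show that
$\dim\Hom(P,V)\ge\dim\Hom(P,I_q)$.

Let $B',B''$ be the corresponding products of the $B_j$. By \eqref{eq:gen}
and \eqref{eq:BS},
\[
\dim\Hom(P,I_q)=\gen B'B_1B''(R/\lie{p}_o).
\]
Let $R'=\C[[x_2,\dots,x_{n-1}]]$ and $\lie{p}'_o$ belong to $U(q,q-1)$,
and put $H=B''(R'/\lie{p}'_o)$. Then $B''(R/\lie{p}_o)=H[[y]]$, with
$x_1=y$ and $x_n=-y$. Write $z$ for the action of $x_2$ on $H$. The
quotient of $B_1H[[y]]$ by $x_n$ is $H[x_1]/(x_1(x_1-z))$, with
$x_2=z-x_1$. Its further quotient by $x_1$ is $H$. Since $B'$ commutes
with both quotients,
\[
\dim\Hom(P,I_q)=\gen B'H=[\Theta''^*\Theta'^*I_{q-1}:\C].
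\]
On the other hand, Lemma~\ref{lem:ind} gives
$\Theta''^*\Theta_1\Theta'^*V\supset\Ind(\Theta''^*\Theta'^*I_{q-1})$.
Since $\C$ occurs in $\Ind\C$, the number
$\dim\Hom(P,V)=[\Theta''^*\Theta_1\Theta'^*V:\C]$ is at least as large.
\end{proof}

The four subvarieties defined by the signs at $1$ and $n$ are closed and
disjoint. So $C=\bigoplus C_{\epsilon\epsilon'}$ accordingly.

\begin{lemma}\label{lem:upper}
We have $C_{++}=C_{--}=0$, $C_{+-}\subset\cR_{++,-}E(D_-)$ and
$C_{-+}\subset\cR_{-,++}E(D_+)$.
\end{lemma}

\begin{proof}
Let $L_c\subset C$. By \eqref{eq:complete} and Lemma~\ref{lem:sub}, every
inner $j$ is an ascent of $c$. So $c$ has no arc, and its signs alternate
on $[2,n-1]$. This leaves $L_g$, $L_{g+1}$ and $L_{g-1}$, whose pairs of
end signs are $++$, $+-$ and $-+$. Each occurs once in $I_q$, and $L_g$
occurs in $V$. Hence $C_{++}=C_{--}=0$, and $C_{+-}$ embeds in
$E(L_{g+1})$. The clan of $L_{g+1}$ is ${+}{+}(-+)^{q-1}{-}$.

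We show that $C_{+-}$ is $s_1$-finite. It is a quotient of $I_q$, so its
dual is the image of a map $P_{g+1}\to\bar P_g$. Lift this map to
$f\colon P_{g+1}\to P_g$. The only $a\subset[1,n]$ with $a\sim g+1$ is
$[2,n]$, so $x_1f=0$. Let $L$ be irreducible and not $s_1$-finite. Since
$P_g$ is a summand of $\Theta_1P_g$, \eqref{eq:B} shows that
$H=\Hom(P_L,P_g)$ is a summand of $B_1H$. An element
$1\otimes v+x_1\otimes v'$ of $B_1H$ is annihilated by $x_1$ only if
$v=-(x_1+x_2)v'$, and it then equals $-x_2\otimes v'$. So every composite
of $f$ with a map $P_L\to P_{g+1}$ lies in $x_2H$, and vanishes in
$\bar P_g$. Thus $L$ does not occur in $C_{+-}$.

By (C1), a clan which begins with $+$ gives an $s_1$-finite module only
if it begins with $++$. The assertion on $C_{+-}$ now follows from (C2).
The one on $C_{-+}$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Put $m=q-1$ and write $C_{+-}=\cR_{++,-}Y$ with $Y\subset E(D_-)$. By
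symmetry it remains to prove $Y=E(D_-)$.

The holomorphic discrete series with clan $+^{q+1}-^q$ occurs in some
principal series, hence in $I_q$ by Theorem~\ref{thm:B}. It has the
$K$-type $\det^q\otimes\det^{-q-1}$. If $k$ is the fixed point of
$\gamma=(\delta,\nu)$, the factor $U(1)\subset U(q+1)$ of $M$ acts in
$\delta$ with weight $q+1-k$. So this discrete series occurs in
$X_\gamma$ only if $k=1$. Every factor of $V$ occurs in an $X_\gamma$ in
which $1$ is joined to $n$. So the discrete series occurs in $C_{+-}$,
and $Y$ has the factor $L_{+^m-^m}$. This settles the case $m=0$.

Let $m>0$, and work in $U(m,m)$. Choose $v\in Y$ lifting the $K$-type
$\det^m\otimes\det^{-m}$ of that factor, and put $Y'=U(\lie{g})v$. Write
$\lie{s}=\Hom(\C^m_-,\C^m_+)\oplus\Hom(\C^m_+,\C^m_-)$. The nilpotent
cone $\mathcal N\subset\lie{s}$ has two irreducible components. One is
the associated variety of $D_-$. On it the first of the two maps is never
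invertible, since the clan of $D_-$ begins with a minus sign. The
associated variety of $L_{+^m-^m}$ is $\Hom(\C^m_-,\C^m_+)$, which
therefore does not lie in that component.

Every non-zero submodule of $Y'$ contains $D_-$, so all of them have the
same Gelfand--Kirillov dimension. By Gabber's theorem \cite{Ga}, the
associated variety of such a module is equidimensional. Hence that of
$Y'$ is all of $\mathcal N$. The cyclic $S(\lie{s})$-module
$\operatorname{gr}Y'$ thus maps onto $\C[\mathcal N]\otimes\C v$. Since
$M$ fixes $v$, this is $\Ind_M^K1$ as a $K$-module \cite{KR}. By
\eqref{eq:ED}, that is the whole $K$-spectrum of $E(D_-)$. Therefore
$Y'=Y=E(D_-)$.
\end{proof}

By \eqref{eq:window} and (C2), we also get a complete answer for a family
of modules of groups which are not quasi-split.

\begin{corollary}\label{cor:tight}
Let $G=U(p,q)$, $p>q$, and let $\sigma$ be of type $(t+1,\dots,t+2q)$.
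Then $\Is\simeq\cR_{+^t,\,+^{p-q-1-t}}I_q$. Its character is a sum of
$2q+1$ standard characters.
\end{corollary}

\subsection{Other infinitesimal characters}\label{sub:nonint}
Let $G=U(q+1,q)$, and let $\Lambda$ be regular with $\cC_\Lambda\ne0$. An
element of $\cP_\Lambda$ pairs off all coordinates of $\Lambda$ but one,
the remaining coordinate and the sum of each pair being integers. So the
number of integer coordinates is odd, say $2m+1$. There is exactly one
maximal $\gamma$. It pairs the coordinates in a class $z+\Z$ with those
in $-z+\Z$ in reverse order. Take a dominant representative of $\gamma$
in which the $m$ factors $\C^\times$ of $MA$ with integer coordinates
come last. Let $\chi$ be its restriction to the other $q-m$ factors. Let
$I'$ be the translate of $I_m$ to the integer coordinates of $\Lambda$.

\begin{proposition}\label{prop:nonint}
$I_{\eta,\Lambda}$ is isomorphic to the module $V=\Ind(\chi\otimes I')$
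parabolically induced from $(\C^\times)^{q-m}\times U(m+1,m)$.
\end{proposition}

\begin{proof}
Let $L'$ be large. Since $H(L',L')\ne0$, Lemma~\ref{lem:generate} shows
that $L'$ occurs in $X_\gamma$. All non-degenerate characters of $N$ are
conjugate under $MA$, so $L'$ embeds in $I_{\eta,\Lambda}$. By
Theorem~\ref{thm:Wh}, $L'$ is unique, it occurs once in each principal
series, and $I_{\eta,\Lambda}=E(L')$. The proof of Lemma~\ref{lem:sub}
now gives $V\subset E(L')$.

The integral root system is a product $\Psi_0\times\Psi_1$, where
$\Psi_0$ belongs to $U(m+1,m)$ and $\Psi_1$ satisfies the hypothesis of
Proposition~\ref{prop:free}. By Lemma~\ref{lem:generate} it suffices to
test equality on $P=\Theta^0\Theta^1P_{L_\gamma}$, where $\Theta^i$ is a
product of wall-crossing functors for $\Psi_i$. The module \eqref{eq:BS}
is then a completed tensor product of two factors, and so
$\dim\Hom(P,E(L'))=N_0N_1$. Here $N_0=[(\Theta^0)^*I':F]$, with $F$ the
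finite dimensional irreducible module. By Proposition~\ref{prop:free},
$N_1$ is the number of subwords of $\Theta^1$ whose product stabilizes
$\lie{a}_\gamma$.

By Lemma~\ref{lem:ind}(1),
\[
\dim\Hom(P,V)\ge N_0\,[(\Theta^1)^*\Ind(\chi\otimes F):L_\gamma].
\]
By coherent continuation, the character of
$(\Theta^1)^*\Ind(\chi\otimes F)$ is a sum of characters
$[\Ind(\chi'\otimes F)]$, one for each subword. For the $N_1$ subwords
above, $\chi'$ is conjugate to $\chi$, so the term equals
$[\Ind(\chi\otimes F)]$. This contains $L_\gamma$, as its Jacquet module
shows. Hence $\dim\Hom(P,V)\ge N_0N_1$.
\end{proof}

Singular $\Lambda$ is reached by translation, as in the proof of
Theorem~\ref{thm:C}. Injective envelopes for a product of groups are
tensor products of injective envelopes. With the reduction made in that
proof, Theorems~\ref{thm:C} and \ref{thm:D} and
Proposition~\ref{prop:nonint} thus give $[\Is]$ for every quasi-split $G$
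and every $\Lambda$.

\section{Closing remark}\label{sec:end}

Two problems are not solved here. For $U(p,q)$ with $q\ge2$ and
$p-q\ge2$, outside the case of Corollary~\ref{cor:tight}, we know which
modules other than the $L_h$ occur, but we have only the bounds of
Theorem~\ref{thm:B} for their multiplicities. For quasi-split groups we
know all the multiplicities, but we have not determined the layers of the
socle filtration.

\end{document}
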